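\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}

\title{A short existence and uniqueness proof for nonlinear Fokker--Planck equations with linear multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An elementary proof is given of the theorem of Barbu and R\"ockner on pathwise strong solutions of the rescaled form of
$$dX-\dv(DX)\,dt-\Delta\beta(X)\,dt=X\,dW\quad\text{in }(0,T)\times\R^d.$$
Once $\beta'$ is truncated, the equation is solved by Picard iteration around the heat equation, and three test functions give all the a priori bounds. No accretive operators, time discretization or smoothing of the noise are used. Fewer hypotheses are needed, and all initial data in $L^1\cap L^\infty$ are treated directly. One clause of the original statement has to be corrected: a counterexample shows that $\beta(X)$ need not be square integrable when $\beta(r)=|r|^{m-1}r$ with $0<m<\frac12$. Its gradient always is.
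\end{abstract}

\section{Introduction}

This note concerns the stochastic equation
\begin{equation}\label{spde}
\begin{aligned}
&dX-\dv(DX)\,dt-\Delta\beta(X)\,dt=X\,dW\quad\text{in }Q=(0,T)\times\R^d,\\
&X(0)=x,
\end{aligned}
\end{equation}
in any dimension $d\ge1$. The noise is $W=\sum_{j=1}^N\mu_je_jB_j$, where $\mu_j\in\R$, $e_j\in C^2_b(\R^d)\cap W^{2,1}(\R^d)$, and the $B_j$ are independent $(\F_t)$-Brownian motions on $(\Omega,\F,\mathbb P)$, all of whose paths are continuous. The hypotheses on the coefficients are the following.
{\it
\begin{itemize}
\item[\rm(i)] $D\in C^1_b(\R^d;\R^d)$.
\item[\rm(ii)] $\beta\in C(\R)\cap C^2(\R\setminus\{0\})$, $\beta(0)=0$, and, for some $a_0>0$,
$$\beta'(r)>0,\qquad r\beta''(r)\le0,\qquad r^2|\beta''(r)|\le a_0|\beta(r)|,\qquad\forall r\ne0.$$
\end{itemize}}
\noindent The main examples are the fast diffusions $\beta(r)=|r|^{m-1}r$, $0<m\le1$, and the boson nonlinearity $\beta(r)={\rm sign}(r)\log(1+|r|)$.

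The substitution $X=e^Wy$ turns \eqref{spde} into the random equation
\begin{equation}\label{rpde}
\begin{aligned}
&\frac{\partial y}{\partial t}-e^{-W}\dv(e^WDy)-e^{-W}\Delta\beta(e^Wy)+\frac12\,\mu y=0\quad\text{in }Q,\\
&y(0)=x,
\end{aligned}
\end{equation}
with $\mu=\sum_j\mu_j^2e_j^2$. We call $y$ a \emph{strong solution} if $y:[0,T]\to H^{-1}(\R^d)$ is absolutely continuous, $y(0)=x$, and, for a.e.\ $t$, $y(t)\in L^2(\R^d)$ and \eqref{rpde} holds.

Barbu and R\"ockner \cite{BR18} proved that \eqref{rpde} has a strong solution for every $\omega$, and that it is unique when $\beta$ is locally Lipschitz. They mollify $W$, add viscosity and absorption, and construct quasi-$m$-accretive realizations of the resulting operator in both $H^{-1}$ and $L^1$. They then extend the Crandall--Liggett scheme to time dependent perturbations, identify the two solutions so obtained, and derive the $L^1$ and $L^\infty$ bounds on a further difference scheme.

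Our aim is to prove their theorem without this apparatus. We make a single approximation, confining $\beta'$ to $[\frac1n,n]$. The equation is then close enough to $y_t=n\Delta y$ for the contraction principle to apply, however rough $W$ is in time. The fixed point is adapted by construction and lies in $L^2(0,T;H^1)$, so Lipschitz functions of it can be used as test functions. One such function gives both boundedness and positivity. A single inequality, used with two others, gives the energy and $L^1$ bounds. For locally Lipschitz $\beta$ the truncation is inactive once $n$ is large.

On bounded domains, with $D=0$ and $\beta$ a power, equation \eqref{rpde} was studied in \cite{BR11,G14,FG21}. Gess \cite{G14} smooths both the noise and the nonlinearity and appeals to classical quasilinear theory. Fehrman and Gess \cite{FG21} use kinetic solutions, and obtain uniqueness for nonnegative data also in the fast diffusion range. On $\R^d$, equation \eqref{spde} with $D=0$ is solved by stochastic methods in \cite{BRR15}. The theory of time dependent Fokker--Planck equations in \cite{BR21} requires coefficients that are Lipschitz in time, which excludes \eqref{rpde}.

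The individual tools used below are known. The contraction argument goes back to Zarantonello \cite{Z60}; see also Campanato \cite{C94}. Numerical analysts know it as the $L$-scheme \cite{LR16}, and a space-time version, in which each step is a heat equation, is analysed in \cite{JMP26}. The maximum principle is proved by Stampacchia's truncation method. The exponential barrier, the compactness step and the use of the $H^{-1}$ norm for uniqueness come from \cite{BR18}, and the Lipschitz bound on $\beta$ is exploited as in \cite{BRR15}. Our energy test function is a dilation of the function $\beta(y)$ used in \cite{BR18}; the dilation removes the need for the doubling condition on $\beta'$ assumed there. The counterexample rests on the extinction estimate of B\'enilan and Crandall \cite{BC81}.

\section{Notation and the main results}

We write $L^p$ and $H^s$ for the Lebesgue and Sobolev spaces on $\R^d$, $|\cdot|_p$ for the norm of $L^p$, and $|v|_{-1}=|(I-\Delta)^{-1/2}v|_2$. The pairing of $H^{-s}$ with $H^s$ is $\langle\cdot,\cdot\rangle$. Integrals without limits are taken over $\xi\in\R^d$. We put
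$$\V=L^2(0,T;H^1)\cap W^{1,2}([0,T];H^{-1}).$$
The textbook facts about $\V$ and the heat equation that we need are stated in the Appendix.

\begin{theorem}\label{main}
Assume {\rm(i), (ii)} and let $x\in L^1\cap L^\infty$. For every $\omega\in\Omega$, equation \eqref{rpde} has a strong solution such that
\begin{gather}
y\in W^{1,2}([0,T];H^{-1})\cap L^\infty(Q)\cap L^\infty(0,T;L^1),\label{r1}\\
y\in L^2(0,T;H^1),\label{r2}\\
\nabla\beta(e^Wy)\in L^2(Q),\label{r3}
\end{gather}
and $y\ge0$ if $x\ge0$. If $\beta(r)^2=O(|r|)$ as $r\to0$, in particular if $\beta$ is locally Lipschitz, then also
\begin{equation}\label{r4}
\beta(e^Wy)\in L^2(0,T;H^1).
\end{equation}

If $\beta$ is locally Lipschitz, the strong solution $y=y(t,x)$ is unique and $(\F_t)$-adapted, and
\begin{equation}\label{lip}
\sup_{t\in[0,T]}|y(t,x)-y(t,\bar x)|_{-1}\le C(\omega)\,|x-\bar x|_{-1},\qquad\forall x,\bar x\in L^1\cap L^\infty.
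\end{equation}
\end{theorem}

The main theorem of \cite{BR18} assumes, besides (i) and (ii), that $|D|\in L^1$, $\dv D\in L^2$, $|\beta(r)|\le a_1|r|^m$ for some $m\in[0,1]$, and that $\beta'$ satisfies a doubling condition. It gives existence for $x$ in
$$D_0=\{x\in L^1\cap L^\infty\cap H^1:\ \beta(x)\in H^1,\ \Delta x\in L^1,\ \Delta\beta(x)\in L^1\}.$$
For locally Lipschitz $\beta$, uniqueness is proved there in the class \eqref{r1}, \eqref{r2}, \eqref{r4}, estimate \eqref{lip} is obtained on balls of $L^1\cap L^\infty$, and general data are reached by density (see Remark \ref{dense}).

Theorem \ref{main} therefore contains every assertion of that theorem, with one exception. In \cite{BR18}, \eqref{r4} is stated for all $m\in[0,1]$. We obtain it when $m\ge\frac12$ or $\beta$ is locally Lipschitz, and in general we assert only \eqref{r3}. The estimates of \cite{BR18} also control only the gradient, and the unrestricted statement is false.

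\begin{proposition}\label{counter}
Let $d=4$, $0<m<\frac12$, $\beta(r)=|r|^{m-1}r$, $D=0$ and $\mu_1=\dots=\mu_N=0$. Let $x(\xi)=\varepsilon e^{-|\xi|^2}$. If $\varepsilon>0$ is small enough, depending on $m$ and $T$, then no strong solution of \eqref{rpde} satisfies \eqref{r1}, \eqref{r2} and \eqref{r4}.
\end{proposition}

These coefficients satisfy all the hypotheses of \cite{BR18}, and $x\in D_0$ because both $x$ and $\beta(x)$ are Gaussians. So $\frac12$ is the smallest exponent for which \eqref{r4} holds in all dimensions. We do not classify the particular cases with $m<\frac12$ in which it survives. Proposition \ref{counter} is proved in Section 4 and plays no part in the proof of the theorem.

\section{Proof of Theorem \ref{main}}

Fix $\omega\in\Omega$. Since $\nabla e_j\in L^1\cap L^\infty$, we have
$$W\in C([0,T];C^2_b(\R^d)),\qquad\nabla W\in L^2(Q).$$
Set $K=\exp(\sup_Q|W|)$. Constants denoted by $C$ may depend on $\omega$ and the data but not on $n$; those denoted by $C_n$ may also depend on $n$.

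For $n\ge1$, define $\beta_n$ by $\beta_n(0)=0$ and
$$\beta_n'(r)=\max\{1/n,\ \min\{\beta'(r),n\}\},\qquad r\ne0.$$
We put $\beta_n'(0)=n$; this value does not matter in the chain rule. By (ii), for $r\neq0$,
\begin{gather}
\min\{\beta'(r),1\}\le\beta_n'(r)\le\beta'(r)+1,\label{b1}\\
\beta_n'(\sigma r)\ge\beta_n'(r),\qquad0<\sigma\le1.\label{b2}
\end{gather}
By \eqref{b1} and dominated convergence, $\beta_n\to\beta$ locally uniformly. For $|r|\ge1$, (ii) also gives $|r\beta''(r)|\le a_0\beta(r)/r\le a_0\max|\beta(\pm1)|$. Hence
\begin{equation}\label{b3}
s\mapsto\beta_n'(\pm e^s)\ \text{ is bounded and Lipschitz on $[0,\infty)$, uniformly in $n$.}
\end{equation}

The approximating equation is \eqref{rpde} with $\beta_n$ in place of $\beta$. With $b(v)=e^{-W}\beta_n(e^Wv)$, the product rule puts it in the form
\begin{equation}\label{approx}
y_t=\Delta b(y)+\dv\big(2b(y)\nabla W+Dy\big)+c_1b(y)+c_2y,\qquad y(0)=x,
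\end{equation}
where $c_1=|\nabla W|^2-\Delta W$ and $c_2=D\cdot\nabla W-\frac12\mu$. The functions $c_1$, $c_2$ and $\nabla c_2$ are bounded.

\begin{lemma}\label{picard}
Equation \eqref{approx} has, for every $\omega$, a solution $y_n\in\V$, and the process $y_n$ is $(\F_t)$-adapted.
\end{lemma}

\begin{proof}
Write \eqref{approx} as $y_t-n\Delta y=F(y)$, where $h(v)=nv-b(v)$ and
$$F(v)=-\Delta h(v)+\dv\big(2b(v)\nabla W+Dv\big)+c_1b(v)+c_2v.$$
We have $h(0)=0$ and, because $\frac1n\le\beta_n'\le n$, the pointwise bounds
$$|h(v)-h(\bar v)|\le(n-\tfrac1n)|v-\bar v|,\qquad|\nabla h(v)|\le(n-\tfrac1n)|\nabla v|+C_n|v|.$$
For $\lambda\ge1$, give $H^s$ the norm $\|v\|_s=|(\lambda-\Delta)^{s/2}v|_2$, so that $\|v\|_1^2=\lambda|v|_2^2+|\nabla v|_2^2$. For $s=0,1$, Plancherel's theorem gives $|v|_2\le\lambda^{-s/2}\|v\|_s$ and
$$\|\Delta v\|_{s-2}\le\|v\|_s,\qquad\|\dv f+g\|_{s-2}\le\lambda^{(s-1)/2}(|f|_2+|g|_2).$$
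It follows that
\begin{equation}\label{near}
\|F(v)-F(\bar v)\|_{-2}\le n\theta\,\|v-\bar v\|_0,\qquad\|F(v)\|_{-1}\le n\theta\,\|v\|_1,
\end{equation}
with $n\theta=n-\frac1n+C_n\lambda^{-1/2}$ and $C_n$ independent of $\lambda$. Fix $\lambda$ so large that $\theta<1$.

For $v\in L^2(Q)$, let
\begin{equation}\label{gamma}
(\Gamma v)(t)=e^{nt\Delta}x+\int_0^te^{n(t-\tau)\Delta}F(v(\tau))\,d\tau,
\end{equation}
and put $[v]_s^2=\int_0^Te^{-2n\lambda t}\|v(t)\|_s^2\,dt$. By \eqref{near} and the energy inequality \eqref{heat} for the heat equation,
$$[\Gamma v-\Gamma\bar v]_0\le\theta\,[v-\bar v]_0,\qquad[\Gamma v]_1^2\le|x|_2^2+\theta^2[v]_1^2.$$
Thus the iterates $v_0=0$, $v_{i+1}=\Gamma v_i$ converge in $L^2(Q)$ to a fixed point $y_n$, and they stay bounded in $L^2(0,T;H^1)$. Hence $y_n\in L^2(0,T;H^1)$, and $\partial_ty_n=n\Delta y_n+F(y_n)\in L^2(0,T;H^{-1})$.

Formula \eqref{gamma} does not involve $\lambda$, and $F(v(\tau))\in H^{-2}$ is a continuous function of $(W(\tau),v(\tau))\in C_b^2\times L^2$. By induction, each $v_i$ is a continuous adapted $L^2$-valued process. By \eqref{near} and \eqref{gamma}, $v_i(t)\to y_n(t)$ in $H^{-2}$ for all $t$ and $\omega$. So $y_n$ is adapted.
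\end{proof}

In the next two proofs we write $y=y_n$, and we set
\begin{equation}\label{flux}
a=\beta_n'(e^Wy),\qquad G=e^{-W}\nabla\beta_n(e^Wy)=a(\nabla y+y\nabla W).
\end{equation}
The equation then says that, for a.e.\ $t$ and all $\varphi\in H^1$,
\begin{equation}\label{weak}
\langle y_t,\varphi\rangle=-\int(G+Dy)\cdot(\nabla\varphi-\varphi\nabla W)-\frac12\int\mu y\varphi.
\end{equation}

\begin{lemma}\label{max}
There is $M$, independent of $n$, such that $|y_n|\le M$ a.e.\ in $Q$. If $x\ge0$, then $y_n\ge0$.
\end{lemma}

\begin{proof}
We have $G+Dy=a\nabla y+p(y)$, where $p(r)=r\big(\beta_n'(e^Wr)\nabla W+D\big)$. If $k\ge K$ is a number, then $e^Wk\ge1$. So, by \eqref{b3}, $p(k)$ is bounded and Lipschitz in $\xi$, and
\begin{equation}\label{p}
\dv p(k)+p(k)\cdot\nabla W\le\kappa k,\qquad|p(r)-p(k)|\le C_n(r-k)\ \text{ for }r\ge k,
\end{equation}
with $\kappa\ge0$ independent of $n$ and $k$. Both inequalities also hold for $k=0$, since $p(0)=0$ and $\beta_n'\le n$.

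Suppose that $x\le k_0$, where $k_0=0$ or $k_0\ge K$. Put $k=k_0e^{\kappa t}$ and $z=(y-k)^+$. The chain rule \eqref{chain}, applied to $e^{-\kappa t}y$ and $\psi(r)=(r-k_0)^+$, gives
$$\frac12\frac d{dt}|z|_2^2=\langle y_t,z\rangle-\int\kappa kz.$$
Take $\varphi=z$ in \eqref{weak} and integrate the term containing $p(k)$ by parts. This is allowed because, for $k>0$, the set $\{y>k\}$ has finite measure, so that $z\in W^{1,1}(\R^d)$. Since $\mu yz\ge0$, we get
$$\langle y_t,z\rangle\le-\int\big(a\nabla z+p(y)-p(k)\big)\cdot(\nabla z-z\nabla W)+\int\big(\dv p(k)+p(k)\cdot\nabla W\big)z.$$
The integrands vanish outside $\{y>k\}$. By \eqref{p}, therefore,
$$\frac12\frac d{dt}|z|_2^2\le-\frac1n|\nabla z|_2^2+C_n|z|_2\big(|\nabla z|_2+|z|_2\big)\le C_n|z|_2^2.$$
As $z(0)=0$, we conclude that $y\le k_0e^{\kappa t}$.

The same argument applies to $-y$, which solves the equation associated with $-\beta(-r)$. The choice $k_0=K+|x|_\infty$ gives the bound, and the choice $k_0=0$ for $-y$ gives positivity.
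\end{proof}

\begin{lemma}\label{energy}
For all $n$,
$$\|\nabla\beta_n(e^Wy_n)\|_{L^2(Q)}+\sup_{t\in[0,T]}|y_n(t)|_1+\|y_n\|_{\V}\le C.$$
\end{lemma}

\begin{proof}
Let $\psi$ be Lipschitz, piecewise $C^1$ and nondecreasing, concave on $[0,\infty)$ and convex on $(-\infty,0]$, with $\psi(0)=0$. Let $\Psi(r)=\int_0^r\psi$. Then
$$|r|\psi'(r)\le|\psi(r)|,\qquad0\le\Psi(r)\le r\psi(r)\le2\Psi(r).$$
Take $\varphi=\psi(y)$ in \eqref{weak}. By \eqref{flux},
$$\nabla\varphi-\varphi\nabla W=\frac{\psi'(y)}a\,G-\big(y\psi'(y)+\psi(y)\big)\nabla W.$$
Since $y\nabla\varphi=\nabla(y\psi(y)-\Psi(y))$, the drift contributes
\begin{align*}
-\int Dy\cdot(\nabla\varphi-\varphi\nabla W)&=\int\big(y\psi(y)-\Psi(y)\big)\dv D+\int y\psi(y)\,D\cdot\nabla W\\
&\le C\int\Psi(y).
\end{align*}
Using \eqref{chain} and $\mu y\psi(y)\ge0$, we arrive at
\begin{equation}\label{key}
\frac d{dt}\int\Psi(y)+\int\frac{\psi'(y)}a\,|G|^2\le C\int\Psi(y)+2\,|\psi(y)|_\infty\,|G|_2\,|\nabla W|_2,
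\end{equation}
with $C$ independent of $\psi$.

First choose $\psi(r)=K\beta_n(r/K)$. Since $1/K\le e^W$, \eqref{b2} gives $\psi'(y)\ge a$. By \eqref{b1} and Lemma \ref{max}, $|\psi(y)|\le C$ and $\int\Psi(x)\le C|x|_1$. Young's inequality turns \eqref{key} into
$$\frac d{dt}\int\Psi(y)+\frac12|G|_2^2\le C\int\Psi(y)+C|\nabla W|_2^2,$$
and Gronwall's lemma yields $\|G\|_{L^2(Q)}\le C$.

Next choose $\psi(r)=r/\max\{|r|,\delta\}$, $\delta>0$. Then $|\psi|\le1$, and \eqref{key} gives
$$\int\Psi(y(t))\le e^{CT}\big(|x|_1+2\|G\|_{L^2(Q)}\|\nabla W\|_{L^2(Q)}\big).$$
As $\delta\downarrow0$ we have $\Psi(r)\uparrow|r|$, so $|y(t)|_1\le C$. With Lemma \ref{max}, this also gives $|y(t)|_2\le C$.

Finally, $a\ge\min\{1,\beta'(KM),\beta'(-KM)\}>0$ by \eqref{b1} and \eqref{b2}. Hence $\nabla y=G/a-y\nabla W$ is bounded in $L^2(Q)$. By \eqref{weak}, $|y_t|_{-1}\le C(|G|_2+|y|_2)$, which completes the bound in $\V$.
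\end{proof}

\noindent{\bf Proof of existence.} By Lemma \ref{energy} and the Aubin--Lions lemma, a subsequence of $\{y_n\}$ converges weakly in $\V$ and a.e.\ in $Q$ to some $y$, and $y(0)=x$. By Lemmas \ref{max} and \ref{energy} and Fatou's lemma, $y$ satisfies \eqref{r1} and \eqref{r2}, and $y\ge0$ if $x\ge0$.

The functions $\beta_n(e^Wy_n)$ converge boundedly and a.e.\ to $\beta(e^Wy)$. Their gradients are bounded in $L^2(Q)$, and so converge weakly to $\nabla\beta(e^Wy)$. This proves \eqref{r3}. Equation \eqref{weak} is linear in $(y_t,G,y)$, so it passes to the weak limit, with $G=e^{-W}\nabla\beta(e^Wy)$. Thus $y$ is a strong solution of \eqref{rpde}.

If $\beta(r)^2=O(|r|)$ as $r\to0$, then $\beta(e^Wy)^2\le C|y|\in L^1(Q)$, and \eqref{r4} follows.

\bigskip\noindent{\bf Uniqueness.} Let $\beta$ be locally Lipschitz. By (ii), $\beta'\le L$ on $\R\setminus\{0\}$ for some $L$. Let $y,\bar y$ be any strong solutions, with data $x,\bar x$. For a.e.\ $t$ they satisfy the equation in \eqref{approx} in $H^{-2}$, now with $b(v)=e^{-W}\beta(e^Wv)$. Put
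$$z=y-\bar y,\qquad\eta=b(y)-b(\bar y),\qquad\phi=(I-\Delta)^{-1}z.$$
Then $\phi\in H^2$, $\|\phi\|_{H^1}=|z|_{-1}$ and $\eta z\ge\eta^2/L$. Since $\Delta\phi=\phi-z$,
\begin{align*}
\frac12\frac d{dt}|z|_{-1}^2=\langle z_t,\phi\rangle={}&-\int\eta z+\int\eta\big((1+c_1)\phi-2\nabla W\cdot\nabla\phi\big)\\
&+\int z\,c_2\phi-\int z\,D\cdot\nabla\phi.
\end{align*}
The first two terms add up to at most $-|\eta|_2^2/L+C|\eta|_2|z|_{-1}\le C|z|_{-1}^2$. The third is at most $|z|_{-1}\|c_2\phi\|_{H^1}\le C|z|_{-1}^2$. The fourth obeys the same bound, because $z=\phi-\Delta\phi$ and integration by parts give
$$\int z\,D\cdot\nabla\phi=\int\Big(\phi\,D\cdot\nabla\phi+\sum_{i,j}\partial_iD_j\,\partial_i\phi\,\partial_j\phi-\frac12|\nabla\phi|^2\dv D\Big).$$
These constants do not depend on $y$ or $\bar y$. Gronwall's lemma gives uniqueness and \eqref{lip}.

\bigskip\noindent{\bf Adaptedness.} Let $\beta$ still be locally Lipschitz. For all large $n$, depending on $\omega$, we have $\frac1n\le\beta'(r)\le n$ for $0<|r|\le KM$, so that $\beta_n=\beta$ on $[-KM,KM]$. By Lemma \ref{max}, $y_n$ then solves \eqref{rpde}, and therefore equals $y$. Hence $y(t)=\lim_ny_n(t)$ for every $t$ and $\omega$, and $y$ is adapted by Lemma \ref{picard}. Theorem \ref{main} is proved.\qed

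\begin{remark}\label{dense}
For locally Lipschitz $\beta$, \eqref{lip} shows that $x\mapsto y(\cdot,x)$ is the extension by density of its restriction to $D_0$, as in \cite{BR18}. To see that $D_0$ is dense, note that the functions $r\mapsto\beta(\pm r^2)$ have Lipschitz derivatives by (ii). So $D_0$ contains $\chi_1^2-\chi_2^2$ whenever $\chi_1,\chi_2\in C_c^\infty(\R^d)$ have disjoint supports. Such functions are dense in $L^2$, hence in $H^{-1}$.
\end{remark}

\section{Proof of Proposition \ref{counter}}

Here the equation is $y_t=\Delta\beta(y)$ in $(0,T)\times\R^4$. Suppose that a strong solution satisfies \eqref{r1}, \eqref{r2} and \eqref{r4}. Then $y\in\V\subset C([0,T];L^2)$, so the $L^1$ and $L^\infty$ bounds hold at every $t$. We show that $y$ conserves mass, and that this contradicts the extinction estimate of \cite{BC81}.

Let $\zeta\in C_c^\infty(\R^4)$ be equal to $1$ on the unit ball, and let $\zeta_R=\zeta(\cdot/R)$. In dimension four, $|\Delta\zeta_R|_2=|\Delta\zeta|_2$. Hence, by \eqref{r4},
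$$\Big|\int(y(t)-x)\zeta_R\Big|\le|\Delta\zeta|_2\int_0^T\|\beta(y(s))\|_{L^2(|\xi|>R)}\,ds\longrightarrow0\quad\text{as }R\to\infty.$$
So $\int y(t)=\int x>0$. With $q=2(1-m)\in(1,2)$, the function $E(t)=\int|y(t)|^q$ is therefore bounded and positive on $[0,T]$.

For $\delta>0$, set
$$\psi_\delta(r)=(|r|^{q-1}-\delta^{q-1})^+\,{\rm sign}\,r,\qquad w_\delta=(|y|^{q/4}-\delta^{q/4})^+\in L^2(0,T;H^1).$$
The chain rule for $\beta^{-1}\in C^1(\R)$ shows that $\nabla\beta(y)=m|y|^{m-1}\nabla y$ on $\{y\ne0\}$. Consequently $\nabla\beta(y)\cdot\nabla\psi_\delta(y)$ and $|\nabla w_\delta|^2$ are both positive multiples of $|y|^{-1-m}|\nabla y|^2\,\mathbf 1_{\{|y|>\delta\}}$, with factors depending only on $m$. Apply \eqref{chain} to $\psi_\delta$ on $(t,T)$, and use the Sobolev inequality $|w|_4\le C|\nabla w|_2$ for $w\in H^1(\R^4)$. This gives $c\int_t^T|w_\delta|_4^2\,ds\le E(t)$, with $c=c(m)>0$. Letting $\delta\downarrow0$, we obtain
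$$I(t):=c\int_t^TE(s)^{1/2}\,ds\le E(t),\qquad0\le t\le T.$$
On $[0,T)$ we have $I>0$, and so $(\sqrt I)'=-\frac c2\sqrt{E/I}\le-\frac c2$ a.e. It follows that
$$\frac{cT}2\le\sqrt{I(0)}\le\sqrt{E(0)}=\frac\pi q\,\varepsilon^{q/2},$$
which is false for small $\varepsilon$.\qed

\section{Appendix}

We collect here the standard facts used above.

\medskip\noindent{\bf The space $\V$.} It embeds continuously in $C([0,T];L^2)$ and contains $C^1([0,T];H^1)$ as a dense subspace \cite[Chapter 1]{LM72}. By the Aubin--Lions lemma \cite{S87}, bounded subsets of $\V$ are relatively compact in $L^2((0,T)\times B)$ for every ball $B$.

\medskip\noindent{\bf Chain rules.} Let $\psi$ be Lipschitz and piecewise $C^1$, with $\psi(0)=0$, and let $\Psi(r)=\int_0^r\psi$. If $v\in H^1$, then $\psi(v)\in H^1$ and $\nabla\psi(v)=\psi'(v)\nabla v$, and $\nabla v=0$ a.e.\ on each level set of $v$ \cite[Section 7.4]{GT}. For $y\in\V$ and $0\le s\le t\le T$,
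\begin{equation}\label{chain}
\int\Psi(y(t))-\int\Psi(y(s))=\int_s^t\langle y_t,\psi(y)\rangle\,d\tau.
\end{equation}
This is clear for $y\in C^1([0,T];H^1)$. It extends by density, since $y_i\to y$ in $\V$ implies that $\psi(y_i)\to\psi(y)$ weakly in $L^2(0,T;H^1)$.

\medskip\noindent{\bf The heat equation.} Let $w_0\in H^{s-1}$ and $f\in L^2(0,T;H^{s-2})$. The solution of $w_t-n\Delta w=f$, $w(0)=w_0$, given by Duhamel's formula, lies in $L^2(0,T;H^s)\cap W^{1,2}([0,T];H^{s-2})$. In the norms used in Lemma \ref{picard},
\begin{equation}\label{heat}
[w]_s^2\le\frac1n\,\|w_0\|_{s-1}^2+\frac1{n^2}\,[f]_{s-2}^2.
\end{equation}
By density, it suffices to check this for data with bounded Fourier support. Then $u=e^{-n\lambda t}w$ solves $u_t+n(\lambda-\Delta)u=g$, where $g=e^{-n\lambda t}f$. Pairing with $2(\lambda-\Delta)^{s-1}u$ gives
$$\frac d{dt}\|u\|_{s-1}^2+2n\|u\|_s^2\le2\|g\|_{s-2}\|u\|_s\le n\|u\|_s^2+\frac1n\|g\|_{s-2}^2,$$
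and \eqref{heat} follows by integration over $(0,T)$.

\end{document}
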